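\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Levi subalgebras of quantum toroidal algebras]
{Levi subalgebras of quantum toroidal algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We restrict the quantum affinization of a Kac--Moody algebra to a hyperplane
in the root lattice. The simple real roots of the hyperplane give currents
which act in all admissible modules and satisfy the relations of another
quantum affinization. This yields Levi subalgebras of the quantum toroidal
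algebras of all untwisted types, and edge contraction for quantum affinizations.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation: Levi subalgebras}
Let $\mathfrak g_0$ be a simple Lie algebra, and let $\mathfrak l$ be the simple
subalgebra attached to a connected subdiagram $J$. The inclusion of the loop
algebras of $\mathfrak l$ and $\mathfrak g_0$ survives quantization, as one sees
from the Drinfeld presentation. The double loop algebras are included in each
other as well, but the presentation of the quantum toroidal algebra \cite{GKV}
shows no trace of this. The difficulty is the affine node of $\mathfrak l$. It
corresponds to the root $\delta-\vartheta_J$, where $\vartheta_J$ is the highest
root of $\mathfrak l$. No element of the affine Weyl group makes this root and
all $\al_j$, $j\in J$, simple at the same time.

For $\mathfrak{gl}_n$ the problem was solved by Feigin, Jimbo, Miwa and Mukhin
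\cite{FJMM}. They work in a completion and obtain the missing current by fusing
two neighbouring currents at the pole of their product. Ueda \cite{U} found an
analog for affine Yangians of type $A$. In type $A$ the new root is a sum of
distinct simple roots along a chain, and the relations can be checked directly.
In type $E_8$ it may have height $29$ and contain a simple root six times. As
far as we know, the problem has remained open outside type $A$.

\subsection{Motivation: edge contraction}
The roots $\al_j$, $\delta-\vartheta_J$ are the simple roots of a hyperplane
section of the affine root system. Such sections exist for every Kac--Moody
algebra. They include the contraction of an edge of the Dynkin diagram, which
was quantized by Li \cite{Li} for Drinfeld--Jimbo algebras. They also include
some of the embeddings between hyperbolic algebras considered by Feingold and
Nicolai \cite{FN}. It is natural to ask whether quantum affinization respects
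these subalgebras.

For simply laced finite root systems, currents for non-simple roots were
constructed by Ding and Khoroshkin \cite{DK}, see also \cite{NT}. There every
section is conjugate to a subdiagram. The sections of interest to us are not.

\subsection{Motivation: fusion as a limit}
Our starting point is an observation in \cite[Section 3.1]{FJMM}: the fused
current is a limit $\lim_{s\to\infty}\lambda^{-s}X^s(x)$, where $X$ shifts the
modes of the currents and $x$ is a product of two generators. Limits of
translations are also used in the theory of Hall algebras \cite{DPSSV}.

We apply this limit to all elements whose weight lies in the hyperplane. The
result is a representation of a subquotient $\cC$ of the quantum affinization.
Subquotients of this kind are known in the theory of symplectic resolutions as
$B$-algebras or Cartan subquotients \cite{BLPW}, \cite{Lo}. The algebra $\cC$
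involves no completion and depends only on the weight grading. Hence the braid
automorphisms of Miki and Laurie \cite{M}, \cite{La1} identify the algebras
$\cC$ for conjugate hyperplanes. We cannot make all new roots simple at once,
but we can make any one of them simple, and this suffices to find all relations.

\subsection{The plan of the paper and the main results}
We treat symmetrizable Cartan matrices with $a_{ij}a_{ji}\le3$ for $i\ne j$.
Section \ref{prelim} fixes the notation.

Section \ref{constr} contains the main results. Theorem \ref{limit} says that
$\cC$ acts in every admissible module. Theorem \ref{main} gives the relations
for the fused currents. It needs a non-vanishing assumption, which we verify in
the simply laced and in the affine case. Theorem \ref{gen} shows that all
further generators of $\cC$, apart from the Cartan part, have imaginary weights.

In Section \ref{levi} we obtain commuting Levi subalgebras for quantum toroidal
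algebras of all untwisted types (Corollary \ref{tor}). A component of type $A$
acquires a second deformation parameter, which we compute in types $D$ and $E$
(Proposition \ref{param}). We finish with edge contraction and with $E_{10}$.

Here ``subalgebra'' means the image of a homomorphism. We do not determine the
kernels, and we do not describe the generators of imaginary weight.

\section{Quantum affinizations}\label{prelim}

\subsection{Generators and relations}
We work over $\mathbb C(q)$. Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable
generalized Cartan matrix. Let $Q\supset Q^+$ be the root lattice and its
positive cone, with an invariant form such that $(\al_i,\al_i)\in2\Z_{>0}$. Set
$q_i=q^{(\al_i,\al_i)/2}$.

For $i\ne j$ let $P_{ij}(x)$ be a polynomial of degree $-a_{ij}$ with
$P_{ij}(0)=1$. Put
\[
g_{ii}(x)=\frac{q_i^2-x}{1-q_i^2x},\qquad
g_{ij}(x)=q_i^{a_{ij}}\frac{P_{ij}(q_i^2x)}{P_{ij}(x)},
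\]
and suppose that $g_{ij}(x)g_{ji}(x^{-1})=1$. In the formulas below $g_{ij}(x)$
is expanded at $x=0$. The algebra $U(A,P)$ is generated by an invertible central
element $C$ and the coefficients of
\begin{gather*}
E_i(z)=\sum_{k\in\Z}E_{i,k}z^{-k},\qquad F_i(z)=\sum_{k\in\Z}F_{i,k}z^{-k},\\
K_i^\pm(z)=K_i^{\pm1}\exp\Bigl(\sum_{r>0}H_{i,\pm r}z^{\mp r}\Bigr).
\end{gather*}
The relations are
\begin{gather}
\begin{gathered}
{}[K^\pm_i(z),K^\pm_j(w)]=0,\\
g_{ij}(Cw/z)K_i^+(z)K_j^-(w)=g_{ij}(C^{-1}w/z)K_j^-(w)K_i^+(z),
\end{gathered}\label{KK}\\
\begin{aligned}
K_i^+(z)E_j(w)&=g_{ij}(w/z)E_j(w)K_i^+(z),\\
E_j(w)K_i^-(Cz)&=g_{ji}(z/w)K_i^-(Cz)E_j(w),\\
F_j(w)K_i^+(Cz)&=g_{ij}(w/z)K_i^+(Cz)F_j(w),\\
K_i^-(z)F_j(w)&=g_{ji}(z/w)F_j(w)K_i^-(z),
\end{aligned}\label{KE}\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}
\bigl(\delta(Cw/z)K_i^+(z)-\delta(Cz/w)K_i^-(w)\bigr),\label{EF}\\
(z-q_i^2w)E_i(z)E_i(w)=(q_i^2z-w)E_i(w)E_i(z),\label{EE}
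\end{gather}
and, for $i\neq j$ and $m=-a_{ij}$,
\begin{gather}
P_{ij}(w/z)E_i(z)E_j(w)=q_i^{-m}P_{ij}(q_i^2w/z)E_j(w)E_i(z),\label{quad}\\
\operatorname*{Sym}_{z_1,\dots,z_{m+1}}\sum_{t=0}^{m+1}(-1)^t
\genfrac[]{0pt}{}{m+1}{t}_{q_i}
E_i(z_1)\cdots E_i(z_t)E_j(w)E_i(z_{t+1})\cdots E_i(z_{m+1})=0.\label{serre}
\end{gather}
We also impose \eqref{EE}--\eqref{serre} with $E$ replaced by $F$ and the order
of the factors reversed.

\emph{From now on $I$ is finite and $a_{ij}a_{ji}\le3$ for $i\ne j$.} We denote
by $U$ the algebra with the standard functions
\[
g_{ij}(x)=\frac{q^{(\al_i,\al_j)}-x}{1-q^{(\al_i,\al_j)}x}.
\]
For them $P_{ij}(x)=\prod_{t=0}^{m-1}(1-q_i^{2t-m}x)$. Thus $U$ is the usual
quantum affinization \cite{J}, \cite{H}, and for all $i,j$
\begin{equation}\label{std}
(z-q^{(\al_i,\al_j)}w)E_i(z)E_j(w)=(q^{(\al_i,\al_j)}z-w)E_j(w)E_i(z).
\end{equation}
For affine $A$ it is the quantum toroidal algebra.

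The algebra $U$ is graded by \emph{weight} in $Q$ and by \emph{degree} in $\Z$.
The elements $E_{i,k}$, $F_{i,k}$, $H_{i,k}$ have weights $\al_i$, $-\al_i$, $0$
and degree $k$. Let $U^+$, $U^-$, $U^0$ be the subalgebras generated by the
$E$'s, by the $F$'s and by the remaining generators. Then $U=U^-U^0U^+$.

\subsection{Some technical points}\label{tech}
For $\ba=\sum a_{i,n}q^n\al_i$ and $\bb=\sum b_{j,l}q^l\al_j$ in
$\Z[q^{\pm1}]\otimes Q$ set
\begin{gather*}
K^\pm_\ba(z)=\prod K_i^\pm(q^nz)^{a_{i,n}},\qquad
g_{\ba,\bb}(x)=\prod g_{ij}(q^{l-n}x)^{a_{i,n}b_{j,l}},\\
\langle\ba,\bb\rangle=\sum a_{i,n}b_{j,l}\,q^{l-n}
\bigl(q^{(\al_i,\al_j)}-q^{-(\al_i,\al_j)}\bigr).
\end{gather*}
Relations \eqref{KK}, \eqref{KE} extend to the currents $K_\ba^\pm(z)$, with the
functions $g_{\ba,\bb}$. The zeros and poles of $g_{\ba,\bb}$ are determined by
$\langle\ba,\bb\rangle$. For $\epsilon=\pm1$ define
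\[
p_i(\ba)=-\frac{\langle\al_i,\ba\rangle}{q_i-q_i^{-1}}\in\Z[q^{\pm1}],\qquad
\mathsf t_i^\epsilon(\ba)=\ba+q_i^{-\epsilon}p_i(\ba)\al_i .
\]
The operator $\mathsf t^\epsilon_i$ multiplies $\al_i$ by $-q_i^{-2\epsilon}$,
fixes its orthogonal complement, and becomes the reflection $s_i$ at $q=1$.
Hence it is invertible and preserves $\langle\ba,\bb\rangle$ and $g_{\ba,\bb}$.
The $\mathsf t_i^{+}$ satisfy the braid relations \cite{C}.

Fix $i$. The elements $E_{i,0},F_{i,0},K_i$ define the adjoint action of
$U_{q_i}\mathfrak{sl}_2$,
\[
(\ad E)y=E_{i,0}y-K_iyK_i^{-1}E_{i,0},\qquad (\ad F)y=[F_{i,0},y]K_i .
\]
Let $N_i$ be the subalgebra generated by $(\ad E)^tE_{j,k}$ with $j\ne i$,
$t\ge0$, $k\in\Z$. By \eqref{EF} and \eqref{serre}, it is stable and locally
finite under the adjoint action. Let $N_i'$ be generated by the same expressions
with the order of the factors reversed. Let $U_i^+$ be generated by the
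$E_{i,k}$. The next lemma is a loop version of \cite[Section 38.1]{Lu}.

\begin{lem}\label{span}
We have $U^+=N_iU_i^+=N_i'U_i^+=U_i^+N_i=U_i^+N_i'$.
\end{lem}
\begin{proof}
Let $j\ne i$ and $\Phi_t=E_i(z_1)\cdots E_i(z_t)E_j(w)$. We compute modulo
monomials with one letter $E_j$ which end with a letter $E_i$. We claim that
$\Phi_t$ is annihilated by $z_t-q^{(\al_i,\al_j)}w$ and by all
$z_k-q_i^2z_{k+1}$.

For $t=1$ this is \eqref{std}. Let $t>1$. By induction only $k=1$ is to be
checked, and $(z_2-cw)\Phi_t=0$ for a constant $c$. By \eqref{EE}, the series
$\Psi=(z_1-q_i^2z_2)\Phi_t$ is skew-symmetric in $z_1,z_2$. So it is annihilated
by $z_1-cw$ too, and hence by $z_1-z_2$. Such a series is symmetric in
$z_1,z_2$. Therefore $\Psi=0$.

By the claim, each coefficient of $\Phi_t$ is proportional to some
$E_{i,0}^tE_{j,k}$. This monomial is congruent to $(\ad E)^tE_{j,k}$, and to a
multiple of the reversed expression. By induction on $t$, all monomials with one
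letter $E_j$ lie in $YU_i^+$, where $Y$ is the span of the generators of $N_i$,
or of $N_i'$. Thus $N_iU_i^+$ and $N_i'U_i^+$ are left ideals of $U^+$ containing
$1$. The other two equalities are proved in the same way, with left and right
exchanged.
\end{proof}

\subsection{Automorphisms}\label{aut}
For a homomorphism $\theta:Q\to\Z$ there is an automorphism $X=X_\theta$ of $U$,
\[
E_{i,k}\mapsto E_{i,k+\theta(\al_i)},\quad
F_{i,k}\mapsto F_{i,k-\theta(\al_i)},\quad
K_i\mapsto C^{\theta(\al_i)}K_i,
\]
which fixes $C$ and $H_{i,r}$. It raises the degree of an element of weight
$\gamma$ by $\theta(\gamma)$. There is also an anti-involution $\Omega$,
\[
q\mapsto q^{-1},\quad C\mapsto C^{-1},\quad
E_i(z)\leftrightarrow F_i(z^{-1}),\quad K_i^\pm(z)\mapsto K_i^\mp(z^{-1}).
\]

By our assumption on $A$, the currents with two given indices satisfy the
relations of a quantum affine algebra of rank two. We use the following result.

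\begin{thm}[\cite{M} in type $A$, \cite{La1} in general]
For each $i$ there is an automorphism $T_i$ of $U$ which, on the subalgebra
generated by the currents with indices $i$ and $j$, is induced by Lusztig's
automorphism $T''_{i,1}$ of the quantum affine algebra.
\end{thm}

In particular, $T_i$ preserves the degree, acts on weights by $s_i$, and
commutes with $\Omega$. For $j\ne i$ and $m=-a_{ij}$ we have
$T_i(E_{j,k})=(\ad E)^mE_{j,k}/[m]_{q_i}!$, see \cite{B1}. By
\cite[Proposition 37.2.5]{Lu}, applied to $E_{i,0},F_{i,0},E_{j,k}$,
\begin{equation}\label{TN}
T_i(N_i')=N_i .
\end{equation}

\subsection{Representations}
A module $V$ is called \emph{admissible} if $C$ acts by a scalar and, for each
$v\in V$ and $\gamma\in Q$, all elements of weight $\gamma$ and sufficiently
large degree annihilate $v$.

For simply laced $A$, the vertex representation of \cite{J} is admissible. It is
a sum of Fock spaces indexed by $\mu\in Q$, on which $K_i$ acts by
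$q^{(\al_i,\mu)}$. For untwisted affine $A$, admissible modules also come from
highest or lowest weight modules, by twisting with the automorphism that
exchanges the horizontal and vertical subalgebras \cite{M}, \cite{La1},
\cite{La2}. This is the setting of \cite{FJMM}.

\section{Construction of subalgebras}\label{constr}

\subsection{The algebra $\cC$}
Fix $\theta:Q\to\Z$. Let $U[n]$ be the sum of the weight spaces on which
$\theta=n$. Define
\[
\cI=\sum_{n>0}U[-n]\,U[n],\qquad \cC=\cC_\theta=U[0]/\cI .
\]
The ideal $\cI$ is stable under $X$ and $\Omega$. Let $\cC^\pm$ and $\cC^0$ be
the images of $U^\pm\cap U[0]$ and $U^0$. We write $\cC^+_\gamma$ for the weight
spaces of $\cC^+$. They vanish unless $\gamma\in Q^+$.

\begin{lem}\label{tri}
We have $\cC=\cC^-\cC^0\cC^+$.
\end{lem}
\begin{proof}
Consider $bka\in U[0]$ with $b\in U^-$, $k\in U^0$, and $a\in U^+$ of weight
$\gamma$. If $\theta(\gamma)=0$, there is nothing to prove. If
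$\theta(\gamma)>0$, then $bka\in\cI$. If $\theta(\gamma)<0$, move $a$ to the left
and $b$ to the right. We obtain an element of $\cI$ and terms of the original
form with $\gamma$ of smaller height. The lemma follows by induction.
\end{proof}

\subsection{Correlation functions}
Call a function $f$ on $\Z$ with values in a vector space \emph{recurrent} if it
satisfies a non-trivial linear recurrence with constant coefficients. Its values
span a finite-dimensional space. Sums of recurrent functions, and their products
with scalar recurrent functions, are recurrent. A recurrent function is
determined by its values at $s\gg0$.

\begin{thm}\label{limit}
Let $V$ be admissible, $v\in V$ and $x\in U[0]$. There is a recurrent function
$f$ such that $X^s(x)v=f(s)$ for $s\gg0$. The formula $\pi(x)v=f(0)$ defines a
representation $\pi$ of $\cC$ in $V$. If $X(x)=\lambda x$ in $\cC$ with
$\lambda\ne0$, then
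\begin{equation}\label{lim}
\pi(x)v=\lambda^{-s}X^s(x)v\qquad(s\gg0).
\end{equation}
\end{thm}
\begin{proof}
Call $x$ good if $f$ exists for all $v$. Elements of $U^0$ are good. Elements of
$\cI$ are good with $f=0$, because $X^s$ raises the degree of the right factor
indefinitely.

Let $x,y$ be good. For $s\gg0$ write $X^s(y)v=\sum f_k(s)v_k$, a finite sum with
scalar recurrent $f_k$. Then $X^s(xy)v=\sum f_k(s)X^s(x)v_k$. So $xy$ is good and
$\pi(xy)=\pi(x)\pi(y)$.

By Lemma \ref{tri} it remains to treat monomials in $U^\pm\cap U[0]$. The two
cases are alike, so let $x=E_{i_1,k_1}\cdots E_{i_n,k_n}$. Put
$c_{kl}=q^{(\al_{i_k},\al_{i_l})}$ and
\[
R=\prod_{k<l}(z_k-c_{kl}z_l)\cdot E_{i_1}(z_1)\cdots E_{i_n}(z_n)v .
\]
By \eqref{std}, $R$ only changes sign when two adjacent currents are exchanged.
The exponents of the last variable are bounded below, hence so are the exponents
of each variable. Thus each homogeneous component of $R$ is a Laurent
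polynomial. By admissibility, the product of currents applied to $v$ is the
expansion of $R/\prod_{k<l}(z_k-c_{kl}z_l)$ in the ratios $z_l/z_k$.

Set $\mathbf t=(\theta(\al_{i_1}),\dots,\theta(\al_{i_n}))$. The sum of its
entries is zero, so $X^s(x)v$ is extracted from the same homogeneous component
for all $s$. It is therefore a finite combination of fixed vectors with
coefficients of the form
\[
c(s)=\sum\prod_{k<l}c_{kl}^{\,n_{kl}},
\]
where the sum is over $n_{kl}\in\Z_{\ge0}$ with
$\sum n_{kl}(e_k-e_l)=\mathbf m+s\mathbf t$. Here $\mathbf m\in\Z^n$ is fixed and
$e_k$ is the standard basis.

By Gordan's lemma, the solutions $(s,n_{kl})$ with $s\ge0$ form a finitely
generated module over the finitely generated monoid of solutions for
$\mathbf m=0$. Every non-zero element of this monoid has $s>0$. So the
multigraded Hilbert series of the module is a polynomial divided by factors
$1-y^s\prod y_{kl}^{n_{kl}}$ with $s>0$. Setting $y_{kl}=c_{kl}$, we see that
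$\sum_{s\ge0}c(s)y^s$ is rational. Hence $x$ is good.

Finally, if $X(x)-\lambda x\in\cI$, then $f(s+1)=\lambda f(s)$. This gives
\eqref{lim}.
\end{proof}

Note that $\pi$ agrees with the original action on $U^0$ and on the currents
with $\theta(\al_i)=0$.

\subsection{Reflections}
Since $T_i$ acts on weights by $s_i$, it induces an isomorphism
$\cC_{\theta\circ s_i}\to\cC_\theta$.

\begin{lem}\label{key}
Suppose that $\theta(\al_i)\ne0$, and let $\epsilon$ be its sign. The isomorphism
$T_i:\cC_{\theta\circ s_i}\to\cC_\theta$ maps $\cC^\pm$ onto $\cC^\pm$. It sends
$K^\pm_\ba(z)$ to $K^\pm_{\mathsf t_i^\epsilon\ba}(z)$.
\end{lem}
\begin{proof}
If $\epsilon=1$, a monomial in $U[0]$ ending with $E_{i,k}$ lies in $\cI$. If
$\epsilon=-1$, the same holds for a monomial beginning with $E_{i,k}$. By Lemma
\ref{span}, in either case $\cC^+$ is the image of $N_i\cap U[0]$, and also of
$N_i'\cap U[0]$. The same is true for $\theta\circ s_i$. So the statement for
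$\cC^+$ follows from \eqref{TN}. Applying $\Omega$, we get it for $\cC^-$.

We turn to the Cartan currents. We have $T_i(K_j)=K_jK_i^{-a_{ij}}$. Using
$\Omega$, it is enough to consider $H_{j,r}$ with $r>0$. For $j\ne i$, a
combination $H_{j,r}-cH_{i,r}$ commutes with $E_{i,0},F_{i,0},K_i$. It is fixed by
$T_i$, because in the quantum affine algebra $T_i$ is the conjugation by an
operator built from these three elements in integrable modules
\cite[Section 37.1]{Lu}. It remains to prove that
\begin{equation}\label{TH}
T_i(H_{i,r})\equiv-q_i^{2\epsilon r}H_{i,r}\mod\cI .
\end{equation}

This is a statement about $U_{q_i}\widehat{\mathfrak{sl}}_2$. Both $H_{i,r}$ and
$T_i(H_{i,r})$ lie in the subalgebra generated by the Chevalley generators
$e_0,e_1$, see \cite{B1}. Use its PBW basis \cite{B2}, ordered so that the real
root vectors with $\theta>0$ come last. We find that $T_i(H_{i,r})$ is congruent
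to a polynomial $f(H_{i,1},\dots,H_{i,r})$ with scalar coefficients.

To determine $f$, take a simple finite-dimensional module. The operator which
implements $T_i$ exchanges the highest and the lowest vectors. The ideal $\cI$
annihilates the highest vector if $\epsilon=1$, and the lowest one if
$\epsilon=-1$. The eigenvalue of $H_{i,r}$ on the highest vector is a non-zero
multiple of the $r$-th power sum of the inverse roots of the Drinfeld
polynomial. Its eigenvalue on the lowest vector is $-q_i^{2r}$ times that
\cite{CP}. The power sums are algebraically independent, and \eqref{TH} follows.
\end{proof}

\subsection{Definition of the currents $E_\beta(z)$}
Call a root \emph{null} if $\theta$ vanishes on it. Let $\Pi=\Pi_\theta$ be the
set of positive null real roots which are not sums of two or more positive null
roots. If $\theta(\al_i)\ne0$, then $s_i$ maps the positive null roots for
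$\theta\circ s_i$ bijectively to those for $\theta$. Hence
$s_i\Pi_{\theta\circ s_i}=\Pi_\theta$.

Suppose that $\beta\in\Pi$ is not simple, and choose $i$ with $(\beta,\al_i)>0$.
Then $\theta(\al_i)\ne0$, since otherwise $\beta$ is a sum of $s_i\beta$ and
copies of $\al_i$. By induction on the height, we can write
\begin{equation}\label{word}
\beta=s_{i_1}\cdots s_{i_l}\al_i,\qquad
\theta(s_{i_1}\cdots s_{i_{k-1}}\al_{i_k})\ne0\quad(1\le k\le l).
\end{equation}
Let $\epsilon_k$ be the signs of these numbers. Set
\[
w_\beta=s_{i_1}\cdots s_{i_l},\quad T_\beta=T_{i_1}\cdots T_{i_l},\quad
\ba_\beta=\mathsf t_{i_1}^{\epsilon_1}\cdots\mathsf t_{i_l}^{\epsilon_l}\al_i,
\quad q_\beta=q_i .
\]
Lemma \ref{key} applies to each factor of
$T_\beta:\cC_{\theta\circ w_\beta}\to\cC_\theta$. We define the \emph{fused
currents}, with coefficients in $\cC_\theta$, by
\[
E_\beta(z)=T_\beta E_i(z),\quad F_\beta(z)=T_\beta F_i(z),\quad
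K_\beta^\pm(z)=T_\beta K^\pm_i(z)=K^\pm_{\ba_\beta}(z).
\]

By Lemma \ref{key}, the modes $E_{\beta,k}$ span $\cC_\beta^+$, and there is one
of them in each degree. So $X$ multiplies them by constants, and $\pi(E_{\beta,k})$
is given by the limit \eqref{lim}. For example, let $a_{ij}=a_{ji}=-1$ and
$\theta(\al_i)=-\theta(\al_j)=1$. Then $\pi(E_{\al_i+\al_j,k})$ is the limit of
$q_i^{s}E_{i,s}E_{j,k-s}$, which is the fused current of \cite{FJMM}.

Commutators with the $H$'s shift the modes of $E_\beta(z)$. Hence they are either
all zero or all non-zero.

\begin{lem}\label{nonzero}
Suppose that $A$ is simply laced, or that $A$ is affine and $\theta(\delta)=0$.
Then $E_\beta(z)\ne0$ for all $\beta\in\Pi$.
\end{lem}
\begin{proof}
Otherwise $K_\beta-K_\beta^{-1}\in\cI$ by \eqref{EF}. In the simply laced case
this contradicts Theorem \ref{limit} for the vertex representation.

In the affine case take an integrable highest weight module with $C=1$ and
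regular highest weight $\Lambda$, see \cite{H}. The Weyl group contains a
translation $t$ with $t\gamma=\gamma+n\theta(\gamma)\delta$ for some $n>0$ and
all $\gamma\in Q$. Let $v_s$ be a non-zero vector of weight $t^{-s}\Lambda$. If
$\theta(\gamma)>0$ and $s\gg0$, then $t^{-s}\Lambda+\gamma$ is not a weight, being
conjugate to $\Lambda+\gamma+sn\theta(\gamma)\delta$. So any given element of
$\cI$ annihilates $v_s$ for $s\gg0$. But $K_\beta v_s=q^{(\Lambda,\beta)}v_s$ with
$(\Lambda,\beta)\neq0$.
\end{proof}

\subsection{The relations for the fused currents}
Set $a_{\beta\beta'}=2(\beta,\beta')/(\beta,\beta)$ for $\beta,\beta'\in\Pi$. If
$\beta\ne\beta'$, then $\beta-\beta'$ is not a root, so $a_{\beta\beta'}\le0$. Thus
$A_\theta=(a_{\beta\beta'})$ is a generalized Cartan matrix, possibly infinite.
For $\beta\ne\beta'$ write
\[
\langle\ba_\beta,\ba_{\beta'}\rangle=-(q_\beta-q_\beta^{-1})\sum_np_nq^n,\qquad
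P_{\beta\beta'}(x)=\prod_n(1-q_\beta^{-1}q^nx)^{p_n}.
\]
By Section \ref{tech}, the $p_n$ are integers with sum $-a_{\beta\beta'}$, and
\[
g_{\ba_\beta,\ba_{\beta'}}(x)=q_\beta^{a_{\beta\beta'}}
P_{\beta\beta'}(q_\beta^2x)/P_{\beta\beta'}(x).
\]

\begin{thm}\label{main}
Suppose that $E_\beta(z)\ne0$ for all $\beta\in\Pi$. Then the $P_{\beta\beta'}$ are
polynomials, and the currents $E_\beta(z),F_\beta(z),K^\pm_\beta(z)$ satisfy the
relations of $U(A_\theta,P)$. Every admissible $U$-module is, by means of $\pi$,
an admissible $U(A_\theta,P)$-module with the same value of $C$.
\end{thm}

We need one more lemma.

\begin{lem}\label{vanish}
If $\beta\ne\beta'$ are in $\Pi$ and $t\ge1$, then $\cC^+_{\beta'-t\beta}=0$.
\end{lem}
\begin{proof}
By Lemma \ref{key}, $T_{\beta'}^{-1}$ maps this space to the weight space of
$\cC^+$ with weight $\al_{i'}-tw_{\beta'}^{-1}\beta$, where
$\al_{i'}=w_{\beta'}^{-1}\beta'$. The root $w_{\beta'}^{-1}\beta$ is positive and
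different from $\al_{i'}$. So this weight is not in $Q^+$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
The relations with a single index hold because $T_\beta$ is a homomorphism.
Relations \eqref{KK} hold for all $K_\ba^\pm(z)$. To check \eqref{KE} for
$K^\pm_\beta(z)$ and a current with index $\beta'$, apply $T_{\beta'}^{-1}$. Then
use Lemma \ref{key} and the invariance of $g_{\ba,\bb}$.

Now let $\beta\ne\beta'$. Applying $T_\beta^{-1}$, we may assume that
$\beta=\al_i$ and that its currents are the standard ones. We drop the index $i$
and put
\[
\mathsf v=q_i,\quad m=-a_{\beta\beta'},\quad Y(w)=E_{\beta'}(w),\quad
P=P_{\beta\beta'},
\]
and $g(x)=\mathsf v^{-m}P(\mathsf v^2x)/P(x)=\sum g_tx^t$. The modes $Y_k$ are
non-zero elements of $\cC^+_{\beta'}$.

\medskip
{\it Commutators of $E$ and $F$.}
We have $[U^+_{\beta'},F_l]\subset U^+_{\beta'-\al_i}U^0$. So Lemma \ref{vanish}
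gives $[Y_k,F_l]=0$.

\medskip
{\it Serre relations.}
By Lemmas \ref{span} and \ref{vanish}, $Y_k$ is the image of an element of
$N_i$. Hence it generates a finite-dimensional module under the adjoint action.
It is annihilated by $\ad F$ and has weight $-m$. Therefore
\begin{equation}\label{ad}
(\ad E)^{m+1}Y_k=0 .
\end{equation}
Consider the symmetric Laurent polynomials $f(z_1,\dots,z_{m+1})$ whose product
with the left hand side of \eqref{serre} has zero constant term in the $z$'s. By
\eqref{ad}, $f=1$ is one of them. Taking commutators with $H_{i,r}$, we see that
they are stable under multiplication by $\sum z_k^r$ for all $r\ne0$. These sums
generate the ring of symmetric Laurent polynomials, and \eqref{serre} follows.

\medskip
{\it Quadratic relations.}
We commute \eqref{ad} with $F_1$ repeatedly. For $m=2$ the first step of this
computation appears in \cite[Lemma 2.1]{FJMM}.

Consider formal linear combinations of words in the letters $E_n$, $n\ge0$, and
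$Y_k$. For such a word $u$ define $G_t(u)$ by
$K^+(z)u=\sum_{t\ge0}G_t(u)z^{-t}K^+(z)$, using \eqref{KE}. Thus
$G_t(1)=\delta_{t,0}$ and $G_t(Y_k)=g_tY_{k+t}$. Set $G_t=0$ for $t<0$, and
\[
r_l(u)=\sum_{u=u'E_nu''}u'\,G_{n+l}(u'')\qquad(l\in\Z).
\]
Write $K^+(z)=\sum K_s^+z^{-s}$. For $l\ge1$, relation \eqref{EF} gives in $\cC$
\begin{equation}\label{der}
[u,F_l]=\frac{C^{-l}}{\mathsf v-\mathsf v^{-1}}\sum_{s\ge0}r_{l-s}(u)K^+_s .
\end{equation}

Let $r(z)=\sum r_lz^{-l}$. Each term of $r(z)r(w)$ removes two letters. Up to
factors shared with $r(w)r(z)$, it has coefficient $g_{ii}(z/w)$ if the letter
removed by $r(w)$ is the left one, and $1$ otherwise. It follows that
$(w-\mathsf v^2z)r(z)r(w)=(\mathsf v^2w-z)r(w)r(z)$. In particular,
\[
r_0r_1=\mathsf v^2r_1r_0,\qquad
r_lr_1=\mathsf v^2r_{l+1}r_0+\mathsf v^2r_1r_l-r_0r_{l+1}.
\]
So the common kernel $\mathcal K$ of the $r_l$, $l\le0$, is stable under $r_1$. By
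\eqref{der}, if $u\in\mathcal K$ vanishes in $\cC$, then so does $r_1u$.

The formal expression $u_0=(\ad E)^{m+1}Y_k$ lies in $\mathcal K$. For $l<0$ this
is clear. For $l=0$ it follows by induction from
\[
r_0\bigl(E_0u-\mathsf v^\mu uE_0\bigr)=E_0\,r_0(u)-\mathsf v^{\mu+2}r_0(u)E_0,
\]
where $G_0(u)=\mathsf v^\mu u$. Hence $Z=r_1^mu_0$ lies in $\mathcal K$ and
vanishes in $\cC$. It has the form
\[
Z=\sum_{j=0}^m\bigl(b_jE_{m-j}Y_{k+j}-b_j'Y_{k+j}E_{m-j}\bigr),
\]
with coefficients independent of $k$. Put $b(x)=\sum b_jx^j$ and
$b'(x)=\sum b'_jx^j$. Then $r_lZ$ is $Y_{k+m+l}$ times the coefficient of
$x^{m+l}$ in $bg-b'$. These coefficients vanish for $l\le0$. Since the modes of
$Y$ are non-zero, \eqref{der} shows successively that they vanish for
$l=1,2,\dots$. Thus $b'=bg$.

To find $b$, note that the words ending with a letter $E_n$ span a subspace
stable under $r_1$. Modulo this subspace $u_0$ is $E_0^{m+1}Y_k$. After the
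substitution $Y_k\mapsto w^k\xi$, the operator $r_1$ acts as a non-zero multiple
of $F_1$ acts in the Verma module of the quantum loop algebra of
$\mathfrak{sl}_2$ with $F(z)\xi=0$ and $K^+(z)\xi=g(w/z)\xi$. Write
$P(x)=\sum P_jx^j$. By \cite[Proposition 3.5]{CP}, with $E$ and $F$ exchanged, we
have in this module
\[
F_1^mE_0^{m+1}\xi=c\sum_{j=0}^mP_jw^jE_{m-j}\xi,\qquad c\ne0 .
\]
So we may take $b=\sum_{j\le m}P_jx^j$.

Comparing the terms of order at most $m$ in $b'=bg$, we get
$b'(x)=\mathsf v^{-m}b(\mathsf v^2x)$. Hence
$b(x)P(\mathsf v^2x)=b(\mathsf v^2x)P(x)$. The series $P/b$ is therefore invariant
under $x\mapsto\mathsf v^2x$, so $P=b$ is a polynomial. The equalities $Z=0$ give
the coefficient of $z^{-m}$ in \eqref{quad}. The other coefficients follow by
taking commutators with $H_{i,r}$.

\medskip
Applying $\Omega$, we obtain the relations for the currents $F_\beta(z)$. The last
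statement follows from Theorem \ref{limit}. Admissibility is preserved because
$X$ does not change the weight or the degree of an element of $U[0]$. \qed

\subsection{Other generators}
The fused currents account for all of $\cC$ apart from the Cartan part and the
imaginary roots.

\begin{thm}\label{gen}
The algebra $\cC^+$ is generated by the modes of $E_\beta(z)$, $\beta\in\Pi$, and by
the spaces $\cC_\gamma^+$ where $\gamma$ is a null imaginary root.
\end{thm}
\begin{proof}
Call $\gamma\ne0$ new if $\cC^+_\gamma$ is not spanned by products of elements of
smaller weight. We show by induction on the height, for all $\theta$ at once,
that a new weight is in $\Pi$ or is an imaginary root. This is clear for simple
roots, so suppose that $\gamma$ is not simple.

Let $(\gamma,\al_i)>0$ for some $i$. If $\theta(\al_i)\ne0$, then by Lemma
\ref{key} the weight $s_i\gamma$ is new for $\theta\circ s_i$, and we use
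induction. If $\theta(\al_i)=0$, note that the part of $N_i$ of weight $\gamma$
lies in the image of $\ad E$, by local finiteness. By Lemma \ref{span}, $\gamma$
is not new.

Let $(\gamma,\al_i)\le0$ for all $i$. If the support of $\gamma$ is connected, then
$\gamma$ is an imaginary root \cite[Lemma 5.3]{K}. Otherwise
$U^+_\gamma=U^+_{\gamma_1}U^+_{\gamma_2}=U^+_{\gamma_2}U^+_{\gamma_1}$ with
$\gamma_1,\gamma_2\ne0$. This space lies in $\cI$ unless $\theta(\gamma_1)=0$. In
both cases $\gamma$ is not new.
\end{proof}

\section{Restriction to Levi subalgebras}\label{levi}

\subsection{Quantum toroidal algebras}
Let $A$ be an untwisted affine Cartan matrix other than $A_1^{(1)}$, with
$I=\{0\}\sqcup I_0$. Let $J\subsetneq I_0$ have connected components
$J_1,\dots,J_r$ with highest roots $\vartheta_1,\dots,\vartheta_r$. Choose $\theta$
such that
\[
\theta(\delta)=0,\qquad \theta(\al_j)=0\quad(j\in J),\qquad
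\theta(\al_k)>0\quad(k\in I_0\setminus J).
\]
The null real roots are $\al+n\delta$, where $\al$ is a root of $J$. Hence
\[
\Pi=\{\al_j\mid j\in J\}\cup\{\delta-\vartheta_1,\dots,\delta-\vartheta_r\}.
\]
We denote by $\mathcal E_n(q,d)$ the algebra of \cite[Section 2.1]{FJMM}. Its
relations make sense for all $d\ne0$.

\begin{cor}\label{tor}
Every admissible module over the quantum toroidal algebra $U$ carries $r$
mutually commuting actions of quantum toroidal algebras of types
$J_1,\dots,J_r$. They extend the actions of the currents with indices in $J$. If
$J_c$ is not of type $A$, the algebra is the standard one, with the invariant
form restricted from $Q$. If $J_c$ is of type $A_{n-1}$ and $j\in J_c$, then,
after adjoining $d$ and rescaling the arguments of the currents, the algebra is
$\mathcal E_n(q_j,d)$ for some $d$ with $d^n\in q^\Z$.
\end{cor}
\begin{proof}
Apply Lemma \ref{nonzero} and Theorem \ref{main}. The matrix $A_\theta$ is the
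direct sum of the untwisted affine matrices of the $J_c$. For $\beta,\beta'$ in
different summands $P_{\beta\beta'}=1$, so all their currents commute.

Let $|J_c|\ge2$. On each edge of the new diagram one of the two entries equals
$-1$, say $a_{\beta\beta'}=-1$. Then $P_{\beta\beta'}(x)=1-\kappa q_\beta^{-1}x$ with
$\kappa\in q^\Z$. So the structure function is the standard one evaluated at
$\kappa x$. Multiplying the argument of the currents with a given index by a
constant changes the $\kappa$'s on the adjacent edges accordingly. Outside type $A$
the new affine node has a single edge, and we can make its $\kappa$ equal to $1$.
On a cycle with $n$ nodes we can make all $\kappa$'s equal to $d$, where $d^n$ is
their product along the cycle.

If $J_c=\{j\}$, then
$P_{\al_j\beta}(x)=(1-\kappa_1q_j^{-1}x)(1-\kappa_2q_j^{-1}x)$ for
$\beta=\delta-\al_j$. After rescaling, $\kappa_1=\kappa_2^{-1}=d$. In both cases of
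type $A$ the relations become those of $\mathcal E_n(q_j,d)$.
\end{proof}

\subsection{The parameter $d$ in types $D$ and $E$}
Let $I_0$ be of type $D$ or $E$. A component of type $A_{n-1}$ lies on a path
joining the ends of two arms of $I_0$. Number the nodes of this path by
consecutive integers, with $0$ at the branch node. Then the component is an
interval $[x,y]$, and $n=y-x+2$.

\begin{prop}\label{param}
We have $d^n=q^{\pm(x+y)}$, the sign depending on the orientation of the cycle.
\end{prop}
\begin{proof}
For a connected $L\subset I_0$, let $w_L$ be the shortest element taking the
highest root of $I_0$ to the highest root $\vartheta_L$ of $L$. Its length is the
difference of their heights. It takes the affine simple root to
$\delta-\vartheta_L$. Let $\ba_L$ be the image of the affine simple root under the
corresponding product of the $\mathsf t_k^+$. By the braid relations it does not
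depend on the reduced word.

The positive roots $\gamma$ with $w_L^{-1}\gamma<0$ satisfy
$(\gamma,\vartheta_L)=-1$, so they are not roots of $L$. If $L$ is a component of
$J$, they are not roots of $J$ either, and $\theta(\gamma)>0$. So a reduced word
for $w_L$ can be used in \eqref{word}, with all $\epsilon_k=1$. Thus
$\ba_L=\ba_{\delta-\vartheta_L}$.

Taking $J=L$ in Theorem \ref{main}, we see that for $j\in L$ the Laurent
polynomial $p_j(\ba_L)$ is a sum of $(\al_j,\vartheta_L)$ powers of $q$. For
$L=[x,y]$ write $p_x(\ba_L)=q^{-u}$ and $p_y(\ba_L)=q^{-u'}$. If $x=y$, this is to
be read as $p_x(\ba_L)=q^{-u}+q^{-u'}$. By the proof of Corollary \ref{tor},
$d^n=q^{\pm(u-u')}$.

For $j$ adjacent to $k$ we have
\begin{equation}\label{pj}
p_j(\mathsf t_k^+\ba)=p_j(\ba)+q^{-1}p_k(\ba),
\end{equation}
and $p_j$ does not change if $j\ne k$ is not adjacent to $k$. Since
$w_{[x,y-1]}=s_yw_{[x,y]}$, removing the right end increases $u'$ by one.
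Likewise, removing the left end increases $u$ by one. So $u-u'-x-y$ is the same
for all intervals of the path.

Let $L$ be the subdiagram $D_4$, and let $k$ be its node outside the path. Then
$w_{[-1,1]}=s_ks_0w_L$, where $s_0$ is the reflection at the branch node. Also
$p_{\pm1}(\ba_L)=0$. By \eqref{pj}, $u=u'$ for the interval $[-1,1]$. Hence
$u-u'=x+y$ in general.
\end{proof}

For instance, the subdiagram $A_7\subset E_8$ is the interval $[-2,4]$. So
$\mathcal E_8(q,d)$ with $d^8=q^2$ acts in all admissible modules over the quantum
toroidal algebra of type $E_8$.

\subsection{Edge contraction and hyperbolic algebras}
In this subsection $A$ is simply laced, so Lemma \ref{nonzero} applies to every
$\theta$.

\begin{cor}
Let $i,j$ be adjacent nodes, and let $A'$ be the Cartan matrix obtained by
contracting the edge between them. Every admissible $U$-module is an admissible
$U(A',P)$-module. Here $P_{k,\al_i+\al_j}(x)=(1-q^{-1}x)(1-q^{-2}x)$ if $k$ is
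adjacent to both $i$ and $j$. The polynomials for all other pairs of nodes are
standard up to rescaling $x$.
\end{cor}
\begin{proof}
Take $\theta(\al_i)=1$, $\theta(\al_j)=-1$, and $\theta(\al_k)=0$ for $k\ne i,j$.
Then $\Pi$ contains these $\al_k$ and $\beta=\al_i+\al_j$. We have
$\ba_\beta=\al_j+q^{-1}\al_i$. Apply Theorem \ref{main}.
\end{proof}

For a simply laced finite type diagram $J$, let $J^{++}$ be its affine diagram with
one more node attached to the affine node. Thus $E_8^{++}=E_{10}$.

\begin{cor}
For every connected proper subdiagram $J\subset E_8$, each admissible module over
the quantum affinization of $E_{10}$ is an admissible module over an algebra
$U(J^{++},P)$. For $J$ of type $D$ or $E$, this is the standard quantum
affinization of $J^{++}$.
\end{cor}
\begin{proof}
Extend the function $\theta$ of Corollary \ref{tor} by zero on the additional
simple root. This root, $\delta-\vartheta_J$, and the $\al_j$, $j\in J$, belong to
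$\Pi$. They have the Cartan matrix of $J^{++}$. In types $D$ and $E$ this diagram
is a tree with simple edges, so rescaling makes all polynomials standard.
\end{proof}

The case $J=A_1$ gives the rank three hyperbolic algebra of Feingold and Frenkel.

\end{document}
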